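# An elementary proof that the period annuli of the quadratic centers (r11) and (r18) have cyclicity two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gautier, Gavrilov and Iliev proved that the period annuli of the reversible quadratic centers (r11) and (r18) have cyclicity two under quadratic perturbations. We give one short, self-contained proof for both. After one differentiation, the zeros of a Melnikov function become the intersections of a line with the graph of a quotient of two power series. An induction shows that all nonconstant Taylor coefficients of the quotient are negative, so its graph is strictly concave.

## 1. Introduction

### The theorem

The systems (r18) and (r11) of [1] are $\dot z=-iz+az^2+2|z|^2+b\bar z^2$ with $(a,b)=(-3,5)$ and $(-17,-5)$ respectively. Put $\kappa=2(a-b)$, $x=1-\kappa\operatorname{Im}z$ and $y=\kappa\operatorname{Re}z$. Then
$$\dot x=xy,\qquad \dot y=1-x+\kappa^{-1}\big[(2+a+b)y^2+(2-a-b)(1-x)^2\big].$$
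Rescaling $y$ and time gives the following vector fields $X_0$, with first integrals $H$ on $x>0$:
$$
\begin{array}{llll}
\text{(r18)}&\dot x=xy,&\dot y=\tfrac34(1-x)-\tfrac14y^2,&\quad H=\tfrac12x^{1/2}(y^2+x-3),\\[1mm]
\text{(r11)}&\dot x=xy,&\dot y=\tfrac13x(1-x)+\tfrac56y^2,&\quad H=\tfrac13x^{-5/3}(y^2+2x^2+x).
\end{array}
$$
We have $(H_y,-H_x)=c\,x^{\lambda-1}X_0$, where $(\lambda,c)=(\frac12,1)$ and $(-\frac53,\frac23)$ respectively. The center is $(1,0)$. The open period annulus $\Pi$ consists of the ovals $H=h$, with $-1<h<0$ for (r18) and $h>1$ for (r11).

The main result of [1], Theorem 3 there, is the following.

**Theorem A.** *For (r18) and (r11), the cyclicity of $\Pi$ under quadratic perturbations is two. More precisely:*

1. *Given a compact subset of $\Pi$, every quadratic vector field sufficiently close to $X_0$ has at most two limit cycles in that subset, counted with multiplicity.*
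2. *Given two ovals of $\Pi$, there is a quadratic field $Y$ such that, for small $\varepsilon\neq0$, the field $X_0+\varepsilon Y$ has two hyperbolic limit cycles, which tend to these ovals as $\varepsilon\to0$.*

### Previous proofs

The proof in [1] uses Iliev's classification of essential perturbations [3] and Gavrilov's reduction to one-parameter families [4]. It then counts zeros of Abelian integrals using monodromy, Kodaira's classification of singular fibers, the reciprocity law, asymptotic estimates and the argument principle. Case (r18) involves an integral of the third kind and two nested applications of the argument principle. Case (r11) needs a further argument to remove one zero.

The simplest later proof I know is due to Grau, Mañosas and Villadelprat [2, §4.1]. It covers (r11) but not (r18), and starts from the same reduction to Abelian integrals. Their general Chebyshev criterion reduces the count to the nonvanishing of Wronskians of algebraic functions, which they check with resultants and Sturm's theorem.

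### What is new

The contribution is a simpler proof.

* Both cases reduce to a space of the same form, $\operatorname{span}(p,q,sq)$. For (r18) we differentiate the Melnikov function with respect to the original first integral, and no integral of the third kind appears.
* The zero count is a single induction on Taylor coefficients. It needs no monodromy, asymptotics, Chebyshev criterion or computer algebra.
* The passage to limit cycles is proved directly, for all twelve parameters at once, without [3] or [4].

Sections 2–5 prove Theorem A. Section 6, which is not needed for Theorem A, also recovers the Chebyshev statement [1, Theorem 4].

The individual tools are classical. Lemma 1 is a strict form of Jurkat's extension [6] of Kaluza's theorem [5]; see [7, §4] for applications to hypergeometric quotients. Counting zeros through convexity is familiar from [9], and the division argument in Section 5 goes back to Bautin [8]. Our substitutions are variants of those in [1].

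Throughout, zeros are counted with multiplicity and primes denote $d/ds$.

## 2. A concavity lemma

**Lemma 1.** *Let $p=\sum p_ns^n$ and $q=\sum q_ns^n$ have positive coefficients and converge for $|s|<1$. Suppose that $q_n/q_{n-1}$ is nondecreasing and $p_n/q_n$ is strictly decreasing. Then $(p/q)''<0$ on $[0,1)$.*

*Proof.* Write formally $p/q=r_0-\sum_{i\ge1}r_is^i$. Multiplying by $q$ and comparing coefficients gives
$$\sum_{i=1}^n r_i\,\frac{q_{n-i}}{q_n}=r_0-\frac{p_n}{q_n}\qquad(n\ge0).$$
Suppose $r_1,\dots,r_n>0$, and pass from $n$ to $n+1$. The right side increases strictly. None of the existing terms on the left increases, because $q_{n-i}/q_n$ is nonincreasing in $n$. So the new term $r_{n+1}q_0/q_{n+1}$ is positive.

By induction all $r_n$ are positive. The same identity gives $r_n\le r_0q_n/q_0$, so the series converges for $|s|<1$. Differentiating it twice proves the claim. ∎

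**Lemma 2.** *Let $0<\alpha\le\beta<1$. Let $p,q$ be real analytic on $[0,1)$, with $q(0)>0$ and*
$$sp'=\alpha(q-p),\qquad \big(p-(1-s)q\big)'=\beta q.\tag{1}$$
*Then every nontrivial linear combination of $p,q,sq$ has at most two zeros in $[0,1)$.*

*Proof.* Comparing Taylor coefficients in (1) gives
$$\frac{p_n}{q_n}=\frac{\alpha}{n+\alpha},\qquad 
\frac{q_n}{q_{n-1}}=\frac{(n+\alpha)(n-\beta)}{n^2}=1-\frac{\beta-\alpha}{n}-\frac{\alpha\beta}{n^2}.\tag{2}$$
Both series therefore have positive coefficients and radius of convergence $1$. They represent $p,q$ on $[0,1)$, and Lemma 1 applies.

After division by $q>0$, a combination becomes $c_0+c_1s+c_2\,p/q$. Either this is a nonzero affine function, or its second derivative never vanishes. ∎

## 3. The periods of one cubic

For $-1<g<1$, consider the oval around $(1,0)$ of the curve
$$w^2=3v-v^3-2g.$$
It lies in $v>-1$, and in $v>0$ if $g>0$. All ovals are oriented clockwise. Put
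$$A(g)=\oint\frac{dv}{w},\qquad B(g)=\oint\frac{v\,dv}{w}.$$

We may integrate instead over a complex loop around the two largest roots of the cubic, chosen locally independent of $g$. Hence these integrals are analytic on $(-1,1]$ and can be differentiated under the integral sign, using $\partial w/\partial g=-1/w$. At $g=1$ we have $w^2=-(v-1)^2(v+2)$, and the residue at $v=1$ gives $A=B=2\pi/\sqrt3$.

On the curve, $w\,dw=\frac32(1-v^2)\,dv$. Hence $\oint v^2dv/w=A$, and
$$d\,\frac{2v}{w}=\Big(\frac{6(v-g)}{w^3}-\frac1w\Big)dv,\qquad
d\,\frac{2(v^2-2)}{w}=\Big(\frac{6(1-gv)}{w^3}+\frac vw\Big)dv.$$
Integration gives the classical Picard–Fuchs equations
$$6(B_g-gA_g)=A,\qquad 6(gB_g-A_g)=B.\tag{3}$$
In particular, $6(1-g^2)A_g=gA-B$ and $6(1+g)(B_g-A_g)=A+B$.

Define $s\in[0,1)$ and $p,q$ as follows.

| case | range of $g$ | $s$ | $p$ | $q$ | $(\alpha,\beta)$ |
|---|---|---|---|---|---|
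| (r18) | $(-1,1]$ | $(1-g)/2$ | $A$ | $(A+B)/(1+g)$ | $(1/6,\,1/6)$ |
| (r11) | $(0,1]$ | $1-g^2$ | $A$ | $B/g$ | $(1/12,\,7/12)$ |

In both cases (1) holds. For (r18),
$$sp'=-(1-g)A_g=\frac{q-p}{6},\qquad \big(p-(1-s)q\big)'=\frac{(A-B)'}2=B_g-A_g=\frac q6 .$$
For (r11),
$$sp'=-\frac{1-g^2}{2g}A_g=\frac{q-p}{12},\qquad \big(p-(1-s)q\big)'=(A-gB)'=\frac{B+gB_g-A_g}{2g}=\frac{7q}{12}.$$
By Lemma 2, the space $W=\operatorname{span}(p,q,sq)$ has dimension three in each case, and its nonzero elements have at most two zeros in $[0,1)$.

## 4. The Melnikov functions

For $j=-1,0,1$ put
$$M_j(h)=\iint_{H\le h}x^{\lambda-1+j}\,dx\,dy=\oint_{H=h}x^{\lambda-1+j}\,y\,dx.$$

**Proposition 3.** *Every nontrivial linear combination $M$ of $M_{-1},M_0,M_1$ has at most two zeros in the open interval $H(\Pi)$.*

*Proof.* Both $M$ and $M/h$ tend to $0$ at the center. By Rolle's theorem, it suffices to show that one of them has a derivative equal to a nonzero element of $W$, up to a nowhere vanishing factor.

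Both substitutions below reverse orientation, which cancels the sign of $dx/dv$.

**Case (r18).** Put $g=2h^2-1$ and
$$x=\frac{2(1+g)}{(1+v)^2},\qquad y=\frac{w}{1+v}.$$
Then $x+y^2=2-v$, so the oval of Section 3 is mapped onto $H=h$. Since $\partial y/\partial h=1/(x^{1/2}y)$ at fixed $x$,
$$\frac{dM_j}{dh}=\oint x^j\,\frac{dx}{xy}=2\oint x^j\,\frac{dv}{w}.$$
For $j=-1$, use $\oint(1+v)^2dv/w=2(A+B)$. For $j=1$, use $dy=\big(x-\frac{1+v}2\big)\frac{dv}w$. We obtain
$$\frac{d}{dh}(M_{-1},M_0,M_1)=2\,\big(q,\;p,\;(1-s)q\big),$$
which is a basis of $W$.

**Case (r11).** Put $g=h^{-3/2}$ and
$$x=gv^{-3},\qquad y=g^{1/2}wv^{-3}.$$
Then $y^2+2x^2+x=3gv^{-5}$, so again the oval is mapped onto $H=h$.

For $k\in\mathbb Z$ let $K_k=\oint v^k\,dv/w$ and $L_k=\oint v^kw\,dv$. The identity
$$d(v^{k+1}w)=\Big[\big(k+\tfrac52\big)v^kw-\frac{3v^k(v-g)}w\Big]dv$$
gives
$$(2k+5)L_k=6(K_{k+1}-gK_k).\tag{4}$$
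The equation of the curve gives $L_k=3K_{k+1}-K_{k+3}-2gK_k$. Therefore
$$(2k+5)K_{k+3}=(6k+9)K_{k+1}-4(k+1)gK_k.$$
Taking $k=-2,\dots,2$, we find $4gK_{-2}-3K_{-1}=B$ and
$$K_2=p,\qquad \frac{K_3}g=\frac{9q-4p}5,\qquad K_4=\frac{15p-8(1-s)q}7,\qquad \frac{K_5}g=\frac{21q-16p}5.\tag{5}$$

The substitution gives $M_j/h=3g^{j-1/2}L_k$ with $k=1-3j$. Since $dL_k/dg=-K_k$, equation (4) yields
$$\frac{d}{dg}\,\frac{M_j}h=-3g^{-3/2}N_j,\qquad N_j=g^j\,\frac{(2k+1)K_{k+1}+4gK_k}{2k+5}.$$
Explicitly,
$$N_1=(1-s)q,\qquad N_0=\frac{3p+4(1-s)q}7,\qquad N_{-1}=\frac{9K_5/g+4K_4}{13}.$$
The first two span the same plane as $p$ and $(1-s)q$. Modulo this plane, $N_{-1}\equiv\frac{189}{65}q$ by (5). So the $N_j$ form a basis of $W$. ∎

## 5. Proof of Theorem A

**Step 1: normal form.** Write $X_0=(xy,Q)$. Pull $X_0$ back by the affine map
$$(x,y)\mapsto(x+e_1y,\;y+e_2+e_3x).$$
The first component becomes
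$$xy+e_1(y^2-Q)+e_2x+e_3x^2+O(|e|^2).$$
The coefficient of $y^2$ in $y^2-Q$ is $1+\lambda/2\ne0$. So the coefficients of $y^2,x,x^2$ in this component have an invertible Jacobian with respect to $e=(e_1,e_2,e_3)$ at $e=0$.

By the implicit function theorem, an affine change close to the identity removes these three terms from any quadratic field close to $X_0$. It therefore suffices to consider fields
$$X=R+\mu_{-1}Y_{-1}+\mu_0Y_0+\mu_1Y_1\tag{6}$$
with $(R,\mu)$ close to $(X_0,0)$, where
$$R=\big((a_0+a_1x)y,\;\;b_0+b_1x+b_2x^2+b_3y^2\big),$$
$$Y_{-1}=\big(\tfrac1{\lambda-1},\,0\big),\qquad Y_0=(0,y),\qquad Y_1=(0,xy).$$
Note that $\operatorname{div}(x^{\lambda-1}Y_j)=x^{\lambda-1+j}$.

**Step 2: the displacement function.** Parametrize the transversal $\Pi\cap\{y=0,\ x>1\}$ by $h=H$, and fix a compact interval $I\subset H(\Pi)$. For $(R,\mu)$ near $(X_0,0)$, let $D(h,R,\mu)$ be the increment of $H$ under the first return map of (6). It is analytic in all variables for $h\in I$.

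The field $R$ is reversible with respect to $y\mapsto-y$. Its orbits starting in $I$ cross the $x$-axis twice, so they are closed. Thus $D(h,R,0)=0$, and
$$D=\sum_j\mu_jD_j,\qquad D_j(h,R,\mu)=\int_0^1\frac{\partial D}{\partial\mu_j}(h,R,\tau\mu)\,d\tau.\tag{7}$$
Along the orbits of $X_0+\mu_jY_j$ we have $\dot H=\mu_j\,dH(Y_j)$. By Green's formula,
$$D_j(h,X_0,0)=\oint_{H=h}dH(Y_j)\,dt=\iint_{H\le h}\operatorname{div}(c\,x^{\lambda-1}Y_j)\,dx\,dy=c\,M_j(h).\tag{8}$$

**Step 3: the upper bound.** Suppose a sequence of fields (6) tends to $X_0$, and each has at least three limit cycles, counted with multiplicity, in a fixed compact subset of $\Pi$. For a sufficiently large $I$, these cycles eventually give at least three isolated zeros of $D$ in $I$. In particular $\mu\ne0$.

Pass to a subsequence with $\mu/|\mu|\to\nu\neq0$. By (7) and (8), $D/|\mu|$ tends to $c\sum\nu_jM_j$ uniformly on $I$, together with each derivative in $h$. The limit then has at least three zeros, by Rolle's theorem where zeros merge. This contradicts Proposition 3.

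**Step 4: the lower bound.** Given $h_1\ne h_2$ in $H(\Pi)$, choose $\nu\in\mathbb R^3\setminus\{0\}$ such that $M=\sum\nu_jM_j$ vanishes at both. By Proposition 3 these zeros are simple.

Put $Y=\sum\nu_jY_j$. For $X_0+\varepsilon Y$ we have $D/\varepsilon=cM+O(\varepsilon)$. By the implicit function theorem both simple zeros persist, and they give the required hyperbolic limit cycles. ∎

## 6. Supplement: the Chebyshev theorem of [1]

In [1], Theorem A is deduced from the following statement, Theorem 4 there. It too follows from Lemma 1.

**Theorem B.** *Let $J_k(t)=\oint x^k\,dx/y$, extended analytically to $t=-\frac16$. Every nontrivial linear combination of either of the following triples has at most two zeros in $[-\frac16,0)$:*

1. *$J_1,J_2,J_3$, over the oval of $y^2=2tx^3+x-\frac23$;*
2. *$J_{-1},J_0,J_1$, over the oval of $y^2=2t+x^2-\frac23x^3$.*

*Proof.* Put $s=1+6t\in[0,1)$.

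**(1)** Use row (r11) of the table, and substitute $x=v/g$, $y=w/\sqrt{3g}$. Then $J_k=\sqrt3\,g^{-k-1/2}K_k$. By (5),
$$(J_1,J_2,J_3)=\sqrt3\,g^{-5/2}\Big((1-s)q,\;p,\;\tfrac15(9q-4p)\Big).$$
Up to a positive factor, this is a basis of $W$.

**(2)** Use row (r18), and substitute $x=(1+v)/2$, $y=w/\sqrt{12}$. Then
$$(J_{-1},J_0,J_1)=\sqrt3\,\big(C,\;p,\;(1-s)q\big),\qquad C=\oint\frac{2\,dv}{(1+v)w}>0.$$
These three functions agree at $s=0$. Put $E=C-p$, and define $u$ by $su=p-(1-s)q$. Then $C,E,su$ span the same space, and $E$ and $su$ vanish at $s=0$.

By (1), $(su)'=q/6$, so $u_n=q_n/(6n+6)>0$. By (2), $u_n/u_{n-1}$ increases and $p_n/u_n=(6n+6)/(6n+1)$ strictly decreases. By Lemma 1, the positive function $\rho=p/u$ satisfies $\rho''<0$.

Consider the operator
$$\Lambda f=3f-6(1-s)f'=-6\sqrt{1-s}\,\big(\sqrt{1-s}\,f\big)'.$$
Equations (1) give $\Lambda p=2p+u$ and $\Lambda(su)=4su-p$. Since $E=\oint\frac{1-v}{1+v}\frac{dv}w$, integrating the identity
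$$d\,\frac{2(v-2)}{w}=\Big[\frac2w+\frac{1-v}{1+v}\Big(\frac3w+\frac{6(1+g)}{w^3}\Big)\Big]dv$$
gives $\Lambda E=-2p$. Thus $u^{-1}\Lambda$ sends
$$C\mapsto 1,\qquad E\mapsto-2\rho,\qquad su\mapsto4s-\rho,$$
and these images are linearly independent.

Write a nontrivial combination as $f=c_0C+f_1$ with $f_1\in\operatorname{span}(E,su)$. Then
$$\varphi:=\Lambda f/u=c_0+c_1s+c_2\rho\not\equiv0,\qquad \Lambda f_1=u\,(\varphi-c_0).$$
Suppose $f$ has at least three zeros in $[0,1)$, the smallest being $s_0$. By Rolle's theorem, $\varphi$ has two zeros $s_1\le s_2$ in $[s_0,1)$. Hence $c_2\ne0$, and after changing the sign of $f$ we may assume $c_2>0$.

The strictly concave function $\varphi$ then increases on $[0,s_1]$. On that interval,
$$c_0<c_0+c_2\rho(0)=\varphi(0)\le\varphi\le0.$$
So $c_0<0$, and $\Lambda f_1>0$ on $[0,s_1]$. Thus $\sqrt{1-s}\,f_1$ decreases there from its initial value $0$. It follows that $f=c_0C+f_1<0$ on $[0,s_1]$, which contradicts $f(s_0)=0$. ∎
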